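\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\title{Threshold singularities of the heavy-quark vector form factors at four loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate the leading threshold terms of the heavy-quark vector form factors in QCD at every loop order, for all colour structures. At $N\ge4$ loops we obtain the real and imaginary parts of the terms $\beta^{-N}$, $\beta^{1-N}$ and $\beta^{2-N}$ in the logarithms of $G_M$ and $G_E$, where $\beta$ is the quark velocity. They are single sums over harmonic sums. The two leading terms of $F_2/G_M$ are summed to all orders in terms of one digamma function. This determines $G_E/G_M$ at third order in the non-relativistic expansion, including its complete four-loop threshold singularity. Explicit four- and five-loop coefficients are presented.
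\end{abstract}

A scan of $e^+e^-\to t\bar t$ across the threshold is a central measurement planned for future lepton colliders. In this region each loop brings a factor $1/\beta$, so that no fixed order is sufficient. The total rate probes one combination of the two vector form factors. The angular distribution and the polarization of the quarks also depend on their ratio.

The two-loop form factors were obtained with full mass dependence in \cite{Bern,Bon}, and near threshold in QED in \cite{Hoang}. The three-loop ones are now known, first in the planar and light-fermion sectors \cite{Henn,Lee}, then completely, both as numerical expansions \cite{Fael} and by analytic methods \cite{Blum}. Beyond three loops, the results we know of concern the large-$\beta_0$ limit \cite{Grozin} and the high-energy logarithms \cite{HE}. Near threshold the \emph{total cross section} has been resummed at NNLO \cite{NNLO} and N$^3$LO \cite{N3LO}. This fixes the modulus of the $S$-wave amplitude at NNLO, but it does not give $F_1$ and $F_2$. For their ratio, a resummation based on scale setting was proposed in \cite{BHKT}, and the Coulomb dressing of the $S$- and $D$-wave production vertices was studied in \cite{DM}. The all-order Coulomb amplitude in dimensional regularization, at fixed coupling, is discussed in \cite{HP}.

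In this paper we calculate the threshold expansion of the form factors themselves, to all loop orders. Let $F_1$ and $F_2$ be the Dirac and Pauli form factors for $\gamma^*\to Q\bar Q$, let $m$ be the pole mass, and set $\beta=\sqrt{1-4m^2/s}$. We define
\begin{equation}
G_M=F_1+F_2,\qquad G_E=F_1+\frac{F_2}{1-\beta^2},\qquad R=\frac{F_2}{G_M}.
\end{equation}
Then $F_2=RG_M$, $F_1=(1-R)G_M$ and $G_E/G_M=1+\beta^2R/(1-\beta^2)$. We count $\alpha_s\sim\beta$, so that N$^k$LO means the terms $\beta^{k-N}$ at $N$ loops, with all their logarithms. The method has two steps:
\begin{enumerate}
\item The threshold expansion \cite{BS}, in the form of potential NRQCD with the Hamiltonian of \cite{KPSS}, reduces the vertex to a Schr\"odinger problem. The short-distance constants that we need are read off the one- and two-loop form factors.
\item The Schr\"odinger problem is solved in closed form. The $S$-wave amplitude is an inverse Fredholm determinant, whose logarithm has infrared (IR) poles only in its first trace. The $D$-wave amplitude is reduced by two sum rules to three elementary sums.
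\end{enumerate}

The mass and wave function of the heavy quark are renormalized on shell. The coupling $\alpha_s=\alpha_s(\mu)=4\pi a_s$ is the $\overline{\rm MS}$ one with $n_l$ massless flavours, and $D=4-2\epsilon$. The IR poles form a factor common to both form factors, $F_i=ZF_i^f$, so $R$ is finite. We use
\begin{gather*}
\beta_0=\tfrac{11}3C_A-\tfrac43T_Rn_l,\qquad
\beta_1=\tfrac{34}3C_A^2-(\tfrac{20}3C_A+4C_F)T_Rn_l,\\
a_1=\tfrac{31}9C_A-\tfrac{20}9T_Rn_l,\\
a_2=(\tfrac{4343}{162}+4\pi^2-\tfrac{\pi^4}4+\tfrac{22}3\zeta_3)C_A^2
-(\tfrac{1798}{81}+\tfrac{56}3\zeta_3)C_AT_Rn_l\\
\qquad-(\tfrac{55}3-16\zeta_3)C_FT_Rn_l+(\tfrac{20}9T_Rn_l)^2,
\end{gather*}
where $a_1$ and $a_2$ are the coefficients of the static potential. The natural variables are $\kappa=\sqrt{m^2-s/4-i0}$ and
\begin{equation}
\lambda=iC_F\alpha_s\frac{1+\beta^2}{2\beta},\quad
L_\mu=\ln\frac{\mu}{2\kappa},\quad L_m=\ln\frac m{2\kappa},\quad
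u=a_1+2\beta_0L_\mu .
\label{var}
\end{equation}
Finally $S_p=S_p(n)=\sum_{j=1}^nj^{-p}$, with $S_1(z)=\psi(z+1)+\gamma_E$ for complex $z$.

Our first result is the ratio $R$ through NLO, to all orders in $\lambda$:
\begin{align}
R&=\frac{\lambda(3-\lambda)}6+a_s\Big[\frac{\lambda(3-2\lambda)}6\,u+C_Fr_F+C_Ar_A+\beta_0r_\beta\Big],\label{R}\\
r_F&=-2+2\lambda-\tfrac23\lambda^2,\nonumber\\
r_A&=\lambda\Big[\frac{3-\lambda}3L_m+\frac{21-\lambda}{36}+\frac{2(3+\lambda)\rho_0\Psi-14+4\lambda}{3d}\Big],\nonumber\\
r_\beta&=\lambda\Big[\frac{83(3-\lambda)}{36}+\frac{2(3+2\lambda)\rho_0\Psi-40-31\lambda}{3d}\Big],\nonumber
\end{align}
where
\[
\rho_0=\tfrac12(1-\lambda)(2-\lambda),\qquad d=(1+\lambda)(2+\lambda),\qquad \Psi=S_1(1-\lambda).
\]
In particular, the leading singularities of $R$ stop at two loops. Because of the factor $\beta^2$, Eq.~(\ref{R}) gives $G_E/G_M$ through N$^3$LO.

Our second result is the magnetic form factor through NNLO:
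\begin{equation}
\ln G_M^f=\Phi-\lambda P-g\,a_s^2\Big[S_1(-\lambda)+\ln\frac\kappa m\Big]+h ,
\label{GM}
\end{equation}
with $g=16\zeta_2C_F(2C_F+3C_A)$ and
\begin{align}
\Phi&=\ln\Gamma(1-\lambda)-\gamma_E\lambda+\lambda^2\sum_{n=1}^\infty\Big[\frac{a_su_n+a_s^2z_n}{n(n-\lambda)}+\frac{a_s^2u_n^2}{2(n-\lambda)^2}\Big],\label{Phi}\\
u_n&=u+2\beta_0S_1,\nonumber\\
z_n&=u_n^2+a_2-a_1^2+2\beta_1(L_\mu+S_1)\nonumber\\
&\quad+\beta_0^2\big[2\zeta_2+8S_2-4S_1/n+4n(\zeta_3-S_3)\big].\nonumber
\end{align}
The functions $P$ and $h$ contribute to $\ln G_M^f$ only up to three and two loops, respectively:
\begin{align}
P&=L_\mu+a_s\big[a_1L_\mu+\beta_0L_\mu^2+\theta_1\big]\nonumber\\
&\quad+a_s^2\big[(a_2+6\zeta_2\beta_0^2)L_\mu+(\beta_1+2\beta_0a_1)L_\mu^2+\tfrac43\beta_0^2L_\mu^3+\theta_2\big],\label{P}\\
h&=-8C_Fa_s\Big[1+a_s\beta_0\ln\frac{\mu^2}{m^2}\Big]+3\pi C_Fa_s\frac\kappa m+a_s^2h_2,\label{h}\\
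h_2&=C_F^2\big(14-\tfrac{284}3\zeta_2-8\zeta_3+64\zeta_2\ln2\big)
+C_FT_R\big(\tfrac{88}9n_l+\tfrac{352}9-\tfrac{64}3\zeta_2\big)\nonumber\\
&\quad+C_FC_A\big(-\tfrac{302}9+\tfrac{358}3\zeta_2-52\zeta_3-128\zeta_2\ln2\big).\nonumber
\end{align}
The real constants $\theta_1$ and $\theta_2$ depend on the IR subtraction, and above threshold they are an overall phase. In the $\overline{\rm MS}$ scheme $\theta_1=(47C_A-28T_Rn_l)/27+\frac32\zeta_2\beta_0$. The constant $\theta_2$ belongs to the known three-loop term, and we do not evaluate it. From four loops on, $\ln G_M$ is IR finite at this accuracy and contains neither constant.

To derive these formulas, we write the spatial current in the c.m.\ frame between Pauli spinors. With $\mathbf n$ the quark direction, it is proportional to
\[
G_S\,\sigma^i+G_D\,(n^i\,\boldsymbol\sigma\cdot\mathbf n-\sigma^i/3),
\]
where $G_D=\sqrt{1-\beta^2}\,G_E-G_M$ and $G_S=G_M+G_D/3$. Up to relative corrections of order $\beta^2$ on the right-hand sides,
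\begin{equation}
\frac{G_D}{G_S}=\beta^2\Big(R-\frac12\Big),\qquad
\ln\frac{G_M}{G_S}=-\frac{\beta^2}3\Big(R-\frac12\Big).
\label{SD}
\end{equation}
In the effective theory the pair is created at the origin by the operators $c_S\sigma^i$ and $c_D(p^i\,\boldsymbol\sigma\cdot\mathbf p-\sigma^i\mathbf p^2/3)/m^2$. The $S$-wave operator of order $\mathbf p^2$ is needed only at tree level, where it changes the normalization.

The pair then propagates with the spin-triplet Hamiltonian of \cite{KPSS}, Eqs.~(6)--(18) and (26) there. Set $V_0=-C_F\alpha_s/r$, $\Lambda=\ln(2\kappa r)+\gamma_E$ and $L_r=L_\mu+\Lambda$. In position space the terms that we need are
\begin{align}
H&=\mathbf p^2/m+V_0\,w(r)+\delta H+V_T(r)\,S_{12},\\
w&=1+a_s(a_1+2\beta_0L_r)\nonumber\\
&\quad+a_s^2\big[a_2+2(\beta_1+2\beta_0a_1)L_r+\beta_0^2(4L_r^2+2\zeta_2)\big],\nonumber\\
\delta H&=-\frac{\mathbf p^4}{4m^3}+\frac{\{\mathbf p^2,V_0\}}{2m^2}+\frac{C_F(C_F-2C_A)\alpha_s^2}{4mr^2}+\frac{8\pi C_F\alpha_s}{3m^2}\delta^3(\mathbf r),\nonumber\\
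V_T&=\frac{C_F\alpha_s}{4m^2r^3}(1+a_s\tau),\nonumber\\
\tau&=u+4C_F+2C_A+2\beta_0(\Lambda-\tfrac43)-4C_A(L_m+\Lambda-\tfrac43).\nonumber
\end{align}
Here $S_{12}=3\,\boldsymbol\sigma_1\!\cdot\hat{\mathbf r}\;\boldsymbol\sigma_2\!\cdot\hat{\mathbf r}-\boldsymbol\sigma_1\!\cdot\boldsymbol\sigma_2$. In momentum space the correction $\tau$ reads $a_1+4C_F+2C_A+\beta_0\ln(\mu^2/\mathbf q^2)+2C_A\ln(\mathbf q^2/m^2)$. The Fourier transform of the tensor structure replaces $-\ln|\mathbf q|$ by $\ln r+\gamma_E-\frac43$.

Through N$^3$LO, only the tensor potential changes the orbital angular momentum $l$. The other potentials commute with $\mathbf L^2$. So does the ultrasoft self-energy, which starts at N$^3$LO and is a spin-independent scalar built from two dipole vertices. Therefore $\delta H$, the spin-orbit term and the ultrasoft gluons change $G_D/G_S$ only at relative order $\beta^2$ or higher. Conversely, $V_T$ and $c_D$ affect $G_S$ only at order $\beta^4$. Singlet diagrams first enter the three-loop hard coefficients and are beyond our accuracy.

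We work below threshold, with $\kappa>0$ and $\lambda=C_F\alpha_sm/(2\kappa)<1$, and continue analytically at the end. For $\epsilon<0$ the potentials fall faster than $1/r$. The Jost functions $J_l$ of the central potential $U=mV_0w$ then exist, and we normalize them to 1 for $U=0$.

Consider first the $D$ wave. Let $\varphi\simeq r^3$ be the regular radial solution for $l=2$, and let $f\simeq e^{-\kappa r}$ be the decaying one for $l=0$, so that $f(0)=J_0$. Three facts are needed:
\begin{itemize}
\item the $l=2$ part of the outgoing wave is $\kappa^2P_2(\mathbf n\cdot\hat{\mathbf r})\varphi/(3rJ_2)$;
\item the $S$-wave Green function from the origin is $mf/(4\pi rJ_0)$;
\item on the polarization vector of the triplet, $S_{12}$ acts as $-6(\hat r^i\hat r^j-\delta^{ij}/3)$.
\end{itemize}
The angular average with $P_2$ replaces $\hat r^i\hat r^j-\delta^{ij}/3$ by $(n^in^j-\delta^{ij}/3)/5$. To first order in $V_T$ we thus have
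\[
G_S=\frac{c_S}{J_0},\qquad
G_D=-\frac{\kappa^2}{m^2}\frac{c_D}{J_2}+\frac{2\kappa^2m\,c_S}{5J_0J_2}\int_0^\infty\! dr\,\varphi\,V_Tf .
\]
Define $y=\kappa^2\varphi f/(15J_2)$ and $\langle A\rangle=\int_0^\infty dr\,A\,y$. Then Eq.~(\ref{SD}) gives
\begin{equation}
R=\frac12+\frac{c_D}{c_S}\,\rho-\frac{3\lambda}\kappa\Big\langle\frac{1+a_s\tau}{r^3}\Big\rangle,\qquad \rho=\frac{J_0}{J_2}.
\label{master}
\end{equation}
The divergent Coulomb phase cancels in $\rho$ and in $y$. Moreover $y={\cal O}(r^3)$ at the origin and $y\to1/(2\kappa)$ at infinity. All the integrals converge, and we may set $\epsilon=0$.

The function $W=\kappa^2(\varphi'f-\varphi f')/(15J_2)$ goes from 0 at the origin to 1 at infinity. With $Q=U+\kappa^2+3/r^2$, the two radial equations imply
\[
W'=6y/r^2,\qquad y'''=4Qy'+2Q'y-6W/r^2 ,
\]
and hence
\[
\big(y''-4Qy-6W/r\big)'=-\big(2U'+24/r^3\big)\,y .
\]
The bracket on the left goes from 0 to $-2\kappa$. We obtain two sum rules, exact in $U$:
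\begin{equation}
\langle r^{-2}\rangle=\frac16,\qquad 12\,\langle r^{-3}\rangle=\kappa-\langle U'\rangle .
\label{sum}
\end{equation}
They are an off-diagonal, continuum form of the relations of \cite{PS}. Since $U'=2\kappa\lambda\,r^{-2}[1+a_s(u-2\beta_0+2\beta_0\Lambda)]$ at NLO, they give
\begin{equation}
\langle r^{-3}\rangle=\frac\kappa{12}\Big\{1-\frac\lambda3\big[1+a_s(u-2\beta_0+12\beta_0M_2)\big]\Big\},
\label{r3}
\end{equation}
with $M_2=\langle\Lambda/r^2\rangle$. Thus $y$ is never needed beyond the Coulomb approximation.

In that approximation $J_l\propto l!/\Gamma(l+1-\lambda)$, so $\rho=\rho_0$. The solutions are Whittaker functions of $x=2\kappa r$. We expand the regular one in its Kummer series and integrate term by term with
\[
\int_0^\infty dx\,x^{\nu-1}e^{-x/2}W_{\lambda,l'+1/2}(x)=\frac{\Gamma(\nu+l'+1)\Gamma(\nu-l')}{\Gamma(\nu+1-\lambda)} .
\]
This yields
\begin{align}
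I_{ll'}(t)&=\frac{\Gamma(l+1-\lambda)}{(2l+1)!}\int_0^\infty dx\,x^tM_{\lambda,l+1/2}(x)W_{\lambda,l'+1/2}(x)\nonumber\\
&=\sum_{n>l}\frac{\Gamma(n-\lambda)\,\Gamma(n+t+l'+2)\,\Gamma(n+t+1-l')}{\Gamma(n+t+2-\lambda)\,\Gamma(n+l+1)\,\Gamma(n-l)} .
\label{I}
\end{align}
The moments are $\langle r^t\rangle=(2\kappa)^{-t-2}I_{20}(t)$. Put $B_n=S_1(n-1)+S_1(n-2)-S_1(n-1-\lambda)$ and $M_3=\langle\Lambda/r^3\rangle/(2\kappa)$. Differentiating at $t=-2$ and $t=-3$, we find
\begin{align}
M_2&=\sum_{n\ge3}\frac{(n-2)B_n}{n(n+1)(n+2)}=\frac{35}{36}-\frac{2\rho_0\Psi+4+13\lambda}{6d},\label{M2}\\
M_3&=\sum_{n\ge2}\frac{(n-\lambda)B_n}{n(n+1)(n+2)(n+3)}\nonumber\\
&=\frac{11}{96}-\frac{23\lambda}{864}-\frac{16-\lambda+\lambda^2-2(3+\lambda)\rho_0\Psi}{72d}.\label{M3}
\end{align}
Both sums are done by parts, followed by partial fractions. The tails of their rational factors, summed from $n$ to infinity, are $(n-1)/[n(n+1)]$ and $(3n-2\lambda)/[6n(n+1)(n+2)]$.

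The correction to $\rho$ follows from $\delta\ln J_l=\int dr\,\delta U\,{\cal G}_l(r,r)$, with ${\cal G}_l$ the radial Green function. This integral is again given by Eq.~(\ref{I}):
\[
\ln\rho=\ln\rho_0+a_s\lambda\,\big[u\,\partial_\lambda\ln\rho_0+2\beta_0M_1\big],\qquad
M_1=(\partial_t+\gamma_E)(I_{22}-I_{00})\big|_{t=-1}.
\]
The two series converge for $t<-1$. Their termwise difference is ${\cal O}(n^{t-2})$, so it can be differentiated at $t=-1$:
\begin{align}
M_1&=\sum_{n\ge3}\frac1{n-\lambda}\Big[\frac1{n+1}+\frac1{n+2}-\frac1{n-1}-\frac1{n-2}\Big]-\sum_{n=1}^2\frac{B_{n+1}}{n-\lambda}\nonumber\\
&=\frac{69+47\lambda-12(3+2\lambda)S_1(2-\lambda)}{12d}-\frac1{1-\lambda}-\frac3{2(2-\lambda)} .
\label{M1}
\end{align}

It remains to fix $c_D/c_S$. At tree level $F_2=0$, and the constant term of the one-loop $F_2$ at threshold is $-2C_Fa_s$ \cite{Bern,Bon}. Therefore $c_D/c_S=-\frac12-2C_Fa_s$. At leading order Eq.~(\ref{master}) now gives
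\[
R=\frac12-\frac{\rho_0}2-\frac\lambda4\Big(1-\frac\lambda3\Big)=\frac{\lambda(3-\lambda)}6 .
\]
At NLO, the terms containing $u$ rescale $\lambda$ by $1+a_su$. The other terms are
\begin{align*}
r_F&=-2\rho_0-\tfrac13\lambda(3-\lambda),\\
r_A&=\lambda(3-\lambda)\big(\tfrac13L_m-\tfrac{11}{18}\big)+24\lambda M_3,\\
r_\beta&=-\lambda\rho_0M_1+\tfrac29\lambda(3-\lambda)-12\lambda M_3+\lambda^2\big(M_2-\tfrac16\big).
\end{align*}
Inserting Eqs.~(\ref{M2})--(\ref{M1}), we arrive at Eq.~(\ref{R}).

We turn to the $S$ wave, at first without $\delta H$. By the Jost--Pais formula \cite{JP}, $J_0=\det(1-K)$, where $K=-{\cal G}^{1/2}U{\cal G}^{1/2}$ and ${\cal G}$ is the free radial Green function. Hence
\begin{equation}
\ln G_S=\ln c_S+{\rm Tr}\,K+\sum_{j\ge2}\frac1j\,{\rm Tr}\,K^j .
\label{det}
\end{equation}
At each order in $a_s$, $K$ remains a Hilbert--Schmidt operator as $\epsilon\to0$. The traces with $j\ge2$ can therefore be calculated at $\epsilon=0$, and we show that they add up to $\Phi$.

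We use the Sturmian basis \cite{Rot}, built on the functions $e^{-x/2}L^1_{n-1}(x)/\sqrt n$, which are orthonormal with measure $x\,dx$. In this basis $K_{nn'}=\lambda w_{nn'}/\sqrt{nn'}$. The standard Laguerre integrals are
\[
\Lambda_{nn}=S_1(n),\qquad \Lambda_{nn'}=-\frac{\sqrt{n/n'}}{n'-n}\quad(n<n').
\]
Completeness then gives $(\Lambda^2)_{nn}=S_1^2+\zeta_2+S_2-2S_1/n$. Expanding in $\delta w=w-1$ to second order, the last term of Eq.~(\ref{det}) becomes
\begin{equation}
\ln\Gamma(1-\lambda)-\gamma_E\lambda+\sum_n\frac{\lambda^2\,\delta w_{nn}}{n(n-\lambda)}+\frac{\lambda^2}2\sum_{n,n'}\frac{(\delta w_{nn'})^2}{(n-\lambda)(n'-\lambda)} .
\label{second}
\end{equation}
The diagonal elements are
\begin{align*}
\delta w_{nn}=a_su_n+a_s^2\big[&u_n^2+a_2-a_1^2+2\beta_1(L_\mu+S_1)\\
&+\beta_0^2(6\zeta_2+4S_2-8S_1/n)\big].
\end{align*}
The off-diagonal part of the double sum is $4a_s^2\beta_0^2\lambda^2$ times
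\begin{align*}
&\sum_{n<n'}\frac{n}{n'(n'-n)^3}\Big[\frac1{n-\lambda}-\frac1{n'-\lambda}\Big]\\
&\qquad=\sum_n\frac1{n-\lambda}\Big[\sum_{j\ge1}\frac n{(n+j)j^3}-\sum_{j=1}^{n}\frac{n-j}{nj^3}\Big]\\
&\qquad=\sum_n\frac1{n-\lambda}\Big[\zeta_3-S_3+\frac{S_2-\zeta_2}n+\frac{S_1}{n^2}\Big].
\end{align*}
Since $n/n'<1$ and $\sum_j j^{-3}$ converges, the two terms may be separated under a cutoff on $n$, with a boundary term that vanishes as the cutoff is removed. Adding the pieces, Eq.~(\ref{second}) equals Eq.~(\ref{Phi}).

The first trace is the one-loop on-shell integral with a single insertion of the potential, and it must be kept in $3-2\epsilon$ dimensions. A term $-4\pi C_F\alpha_s(\mu^2/\mathbf q^2)^\nu/\mathbf q^2$ of the potential contributes
\begin{equation}
-\frac{\lambda\,e^{2\delta L_\mu}}{2\delta\cos\pi\delta}\;\frac{e^{\gamma_E\epsilon}\,\Gamma(1-\delta)}{\Gamma(1-\delta-\epsilon)},\qquad\delta=\nu+\epsilon .
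\label{tr}
\end{equation}
The derivative of this expression with respect to $L_\mu$ is regular at $\nu=\epsilon=0$. Write the renormalized potential as $-4\pi C_F\alpha_s\,v(\ln(\mu/|\mathbf q|))/\mathbf q^2$. At $\epsilon=0$ we then have
\begin{align*}
\partial_{L_\mu}{\rm Tr}\,K&=-\lambda\sec\big(\tfrac\pi2\partial_{L_\mu}\big)\,v(L_\mu),\\
v(L_\mu)&=1+a_su+a_s^2\big[a_2+2(\beta_1+2\beta_0a_1)L_\mu+4\beta_0^2L_\mu^2\big].
\end{align*}
Integration gives $-\lambda P$. The integration constant is $\lambda$ times a real series, which contains $\theta_1$, $\theta_2$ and all the IR poles. The value of $\theta_1$ follows from Eq.~(\ref{tr}) and the one-loop potential in $D$ dimensions \cite{BKS2}, $v=1+a_s[(\mu^2/\mathbf q^2)^\epsilon A-\beta_0]/\epsilon$, where
\[
A=\beta_0+a_1\epsilon+\big[\tfrac1{27}(188C_A-112T_Rn_l)-\tfrac12\zeta_2\beta_0\big]\epsilon^2+\dots
\]

The operator $\delta H$ is needed once, between Coulomb states. As in \cite{NNLO}, we simplify it with the equation of motion. Let $E=\sqrt s-2m$ and $X=\mathbf p^2/m+V_0-E$. Then, identically,
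\[
-\frac{\mathbf p^4}{4m^3}+\frac{\{\mathbf p^2,V_0\}}{2m^2}
=-\frac{E^2}{4m}+\frac{3EV_0}{2m}-\frac{5V_0^2}{4m}+\Big\{X,\frac{3V_0-E}{4m}-\frac X{8m}\Big\}.
\]
The anticommutator is a field redefinition. On shell it leaves only the scaleless $V_0(0)$ and a normalization independent of $\alpha_s$, which is fixed by $G_M=1$ at tree level. The first term replaces $E$ by $-\kappa^2/m$. The second multiplies $\lambda$ by $1+3\beta^2/2$, which gives the value in Eq.~(\ref{var}) at this accuracy.

Two local terms remain. The first is
\[
m\,\delta V=-C_F(C_F+C_A/2)\,\alpha_s^2/r^2 .
\]
Near $t=-2$, only the $n=1$ term of $I_{00}(t)$ has a pole or a finite dependence on $\lambda$. It equals $1/(t+2)-S_1(-\lambda)+{\rm const}$. With $Y=S_1(-\lambda)+\ln(\kappa/m)$, this potential therefore adds $-C_F(C_F+C_A/2)\alpha_s^2\,(Y+{\rm const})$ to $\ln G_S$.

The second is the contact term. It adds $-8\pi C_F\alpha_s/(3m^2)$ times the Coulomb Green function at the origin, which is $-m[\kappa+2\kappa\lambda(Y+{\rm const})]/(4\pi)$. Together the two terms give
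\begin{equation}
\delta\ln G_S=\frac{2C_F\alpha_s\kappa}{3m}-g\,a_s^2\,Y+a_s^2\cdot{\rm const}.
\label{loc}
\end{equation}
The ultraviolet poles of these insertions occur only in the two-loop constant, where they cancel against $\ln c_S$. For this reason the ${\cal O}(\epsilon)$ parts of $\delta H$ and of $c_S$ affect nothing else in $\ln G_S$.

By Eq.~(\ref{SD}), passing from $G_S$ to $G_M$ adds $C_F\alpha_s\kappa/(12m)$ and tree-level and two-loop terms that only change the constants just mentioned. We have thus obtained Eq.~(\ref{GM}) up to one real constant at one loop and one at two loops. These are fixed by the functions $\Delta^{(1)}$ and $\Delta^{(2)}$ of \cite{Bon}, which are the expansion coefficients of $|F_1+F_2|^2$. The term printed there as $-26\zeta_2$ must be read as $-26\zeta_3$, cf.\ \cite{Lee}. The outcome is Eq.~(\ref{h}), and the derivation is complete.

Let us now expand in loops. For $j\ge2$, the coefficient of $\lambda^j$ in $\Phi$ is
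\[
\frac{\zeta_j}j+\sum_{n\ge1}\frac1{n^j}\Big[a_su_n+a_s^2\Big(z_n+\frac{j-1}2u_n^2\Big)\Big].
\]
With the classical Euler sums, the four- and five-loop terms of $\ln G_M$ are
\begin{align}
(\ln G_M)^{(4l)}&=\tfrac14\zeta_4\lambda^4+a_s\lambda^3\big[\zeta_3u+\tfrac52\zeta_4\beta_0\big]\nonumber\\
&\quad+a_s^2\lambda^2\big[\zeta_2\big(\tfrac32u^2+a_2-a_1^2+2\beta_1L_\mu\big)\nonumber\\
&\qquad+\zeta_3(12\beta_0u+4\beta_1+g)+\tfrac{81}2\zeta_4\beta_0^2\big],\\
(\ln G_M)^{(5l)}&=\tfrac15\zeta_5\lambda^5+a_s\lambda^4\big[\zeta_4u+(6\zeta_5-2\zeta_2\zeta_3)\beta_0\big]\nonumber\\
&\quad+a_s^2\lambda^3\big[\zeta_3\big(2u^2+a_2-a_1^2+2\beta_1L_\mu\big)\nonumber\\
&\qquad+\zeta_4\big(10\beta_0u+\tfrac52\beta_1+g\big)+(34\zeta_2\zeta_3-42\zeta_5)\beta_0^2\big].
\end{align}
The same expressions hold for $\ln G_E$. The loop expansion of Eq.~(\ref{R}) is
\begin{align}
R^{(1l)}&=\tfrac12\lambda-2C_Fa_s,\nonumber\\
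R^{(2l)}&=-\tfrac16\lambda^2+a_s\lambda\big[\tfrac12u+2C_F+C_A(L_m-\tfrac34)+\tfrac54\beta_0\big],\nonumber\\
R^{(3l)}&=a_s\lambda^2\big[-\tfrac13u-\tfrac23C_F+C_A(\tfrac{89}{36}-\zeta_2-\tfrac13L_m)+\beta_0(\tfrac{43}{36}-\zeta_2)\big],\nonumber\\
R^{(4l)}&=a_s\lambda^3\big[C_A(\tfrac83\zeta_2-\zeta_3-\tfrac{13}4)+\beta_0(\tfrac73\zeta_2-\zeta_3-\tfrac{11}4)\big],\\
R^{(5l)}&=a_s\lambda^4\big[C_A(\tfrac{29}8-\tfrac72\zeta_2+\tfrac83\zeta_3-\zeta_4)
+\beta_0(\tfrac{19}8-\tfrac52\zeta_2+\tfrac73\zeta_3-\zeta_4)\big].\nonumber
\end{align}
Hence the four-loop term of $G_E/G_M$ has a single power singularity, $\beta^2R^{(4l)}\propto i/\beta$.

In the opposite regime, $\beta\ll\alpha_s$, we have $\Psi-L_m\to L_0=\ln(C_F\alpha_s)+\gamma_E-i\pi$. All logarithms of $\beta$ cancel, and the resummed ratio has a finite limit:
\begin{align}
\frac{G_E}{G_M}\to1+\frac{C_F^2\alpha_s^2}{24}\Big\{1+a_s\Big[&2a_1+4C_F+C_A\Big(\frac16-2L_0\Big)\nonumber\\
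&+\beta_0\Big(\frac{83}6-4L_0-4\ln\frac m\mu\Big)\Big]\Big\}.
\end{align}
That Coulomb rescattering makes this limit differ from 1 was noted in \cite{DM}. The leading coefficient agrees with the two-loop result of \cite{Hoang}.

Several further terms that were not used in the matching can be compared with the literature. For $C_F=1$ and $C_A=n_l=0$, $R^{(1l)}$ and $R^{(2l)}$ agree with Eqs.~(33) and (34) of \cite{Hoang}. Next set $\mu=m$ and $L_\beta=\ln2\beta$. The finite $C_FC_A$ part of $(1-R)G_M$ at two loops contains
\[
\Big(\frac{\alpha_s}{2\pi}\Big)^2\frac{i\pi\,C_FC_A}\beta\Big[-\frac{197}{54}+\frac{73}{18}L_\beta-\frac{11}6L_\beta^2\Big],
\]
as in the threshold expansion of \cite{Bern}.

At three loops we can compare the cross section. At NNLO,
\[
\frac\sigma{\sigma^{(0)}}=\frac{2|G_M|^2+(1-\beta^2)|G_E|^2}{3-\beta^2}=|G_M|^2\Big(1+\frac{C_F^2\alpha_s^2}{36}\Big).
\]
With $\lambda=i\eta$ and $\bar u=a_1-2\beta_0L_\beta$, Eq.~(\ref{GM}) gives, up to ${\cal O}(\alpha_s^4)$,
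\begin{align*}
\ln|G_M|^2&=\pi\eta\big\{1+a_s\bar u+a_s^2\big[a_2+4\zeta_2\beta_0^2-2(\beta_1+2\beta_0a_1)L_\beta+4\beta_0^2L_\beta^2\big]\big\}\\
&\quad-\eta^2\big[\zeta_2+2a_s(\zeta_2\bar u+4\zeta_3\beta_0)\big]-16C_Fa_s+2a_s^2(h_2-g\ln\beta).
\end{align*}
The non-fermionic coefficient of $(\alpha_s/\pi)^3$ in $\sigma/\sigma^{(0)}$ is then
\begin{align*}
&C_F^3\Big[-\frac{32.470}{\beta^2}+\frac{14.998-32.470L_\beta}\beta\Big]
+C_FC_A^2\,\frac{42.936-22.572L_\beta+16.586L_\beta^2}\beta\\
&\quad-C_F^2C_A\Big[\frac{7.770+29.764L_\beta}{\beta^2}+\frac{11.435+12.516L_\beta}\beta\Big].
\end{align*}
This is Eq.~(11) of the first paper in \cite{Fael}.

The coefficients $z_n$ first enter at four loops, and they are tested by the bound states. The zeros of $J_0$ lie at $\lambda(1+a_su_n+a_s^2z_n)=n$, which reproduces the second-order Coulomb corrections to the $S$-wave levels \cite{BKS1}. As a check on Eq.~(\ref{R}), its apparent poles at $\lambda=-1$ and $\lambda=-2$ cancel. Its true poles are at $\lambda=3,4,\dots$, the positions of the $D$-wave levels. The term $R^{(3l)}$ is implicit in the results of \cite{Fael,Blum}, but we have not made that comparison.

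To conclude, we have extended the threshold expansion of the heavy-quark vector form factors from three loops to all loop orders. We obtained $G_M$ and $G_E$ through NNLO, given one three-loop phase constant, $F_1$ and $F_2$ through NLO, and $G_E/G_M$ through N$^3$LO. These results hold near threshold, and the full velocity dependence at four loops remains open. The next term of $G_M$ requires the ultrasoft correction to the elastic amplitude, and the next term of $F_2$ requires the tensor interaction at one further order.

\begin{thebibliography}{99}
\bibitem{Bern} W.~Bernreuther et al., Nucl. Phys. B 706 (2005) 245, hep-ph/0406046.
\bibitem{Bon} R.~Bonciani, hep-ph/0410092.
\bibitem{Hoang} A.H.~Hoang, hep-ph/9703404.
\bibitem{Henn} J.~Henn, A.V.~Smirnov, V.A.~Smirnov and M.~Steinhauser, JHEP 01 (2017) 074.
\bibitem{Lee} R.N.~Lee, A.V.~Smirnov, V.A.~Smirnov and M.~Steinhauser, JHEP 03 (2018) 136.
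\bibitem{Fael} M.~Fael, F.~Lange, K.~Sch\"onwald and M.~Steinhauser, arXiv:2202.05276; arXiv:2207.00027.
\bibitem{Blum} J.~Bl\"umlein et al., arXiv:2307.02983; arXiv:2609.22034.
\bibitem{Grozin} A.~Grozin, arXiv:1704.07968.
\bibitem{HE} T.~Ahmed, J.M.~Henn and M.~Steinhauser, arXiv:1704.07846; J.~Bl\"umlein, P.~Marquard and N.~Rana, arXiv:1810.08943.
\bibitem{NNLO} A.H.~Hoang and T.~Teubner, hep-ph/9801397; K.~Melnikov and A.~Yelkhovsky, hep-ph/9802379; M.~Beneke, A.~Signer and V.A.~Smirnov, hep-ph/9903260.
\bibitem{N3LO} M.~Beneke et al., Phys. Rev. Lett. 115 (2015) 192001.
\bibitem{BHKT} S.J.~Brodsky, A.H.~Hoang, J.H.~K\"uhn and T.~Teubner, hep-ph/9508274.
\bibitem{DM} V.F.~Dmitriev and A.I.~Milstein, arXiv:1303.0653.
\bibitem{HP} R.J.~Hill and R.~Plestid, arXiv:2309.07343.
\bibitem{BS} M.~Beneke and V.A.~Smirnov, Nucl. Phys. B 522 (1998) 321.
\bibitem{KPSS} B.A.~Kniehl, A.A.~Penin, V.A.~Smirnov and M.~Steinhauser, hep-ph/0203166.
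\bibitem{PS} S.~Pasternack and R.M.~Sternheimer, J. Math. Phys. 3 (1962) 1280.
\bibitem{JP} R.~Jost and A.~Pais, Phys. Rev. 82 (1951) 840.
\bibitem{Rot} M.~Rotenberg, Ann. Phys. 19 (1962) 262.
\bibitem{BKS2} M.~Beneke, Y.~Kiyo and K.~Schuller, arXiv:1312.4791.
\bibitem{BKS1} M.~Beneke, Y.~Kiyo and K.~Schuller, hep-ph/0501289.
\end{thebibliography}
\end{document}
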